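# SOLITON FISSION IN KDV–BURGERS LAYERED MEDIA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a KdV soliton that meets a smooth viscous layer of arbitrary width and strength. Samokhin observed numerically that such a layer does not stop the soliton completely and may turn it into a bi-soliton. We prove stronger statements, valid as $t\to\infty$. First, if the viscous term is $(\gamma u_x)_x$, the outgoing solitons carry at least the whole initial mass. Hence no layer is an absolute filter, and every soliton splits into two or more. Second, for Samokhin's term $\gamma u_{xx}$, every sufficiently fast soliton produces at least two solitons (possibly an endless train), and their number is at least a constant times a power of $\int\gamma$. Third, a shock wave leaving a viscous half-line always produces an endless train.

## 1. Introduction

Waves in media with alternating viscous and inviscid layers were modelled numerically by Samokhin [1]–[3]. Here we take up the effects reported in [1]. The equation is

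$$u_t+6uu_x+u_{xxx}=\gamma(x)u_{xx}+\sigma\gamma'(x)u_x,\qquad \sigma\in\{0,1\}.\tag{1}$$

- For $\sigma=0$ it is the equation of [1] after the reflection $x\mapsto -x$, so solitons now move to the right.
- For $\sigma=1$ the viscous term has the conservation form $(\gamma u_x)_x$.

The KdV soliton $Q_\kappa(x)=2\kappa^2\operatorname{sech}^2\kappa x$ has speed $4\kappa^2$, mass $\int Q_\kappa=4\kappa$ and energy $\int Q_\kappa^2=\frac{16}3\kappa^3$.

Throughout, $\gamma\ge0$ is smooth, is not identically zero, and vanishes for $x\ge0$. We treat two media.

1. *Three layers.* Here $\operatorname{supp}\gamma\subset[-d,0]$ and $\Gamma=\int\gamma$. The initial datum $u_0$ is a real Schwartz function, for instance $Q_\kappa(x-x_0)$.
2. *Two layers.* Here $\gamma'\le0$, and $\gamma=g>0$ for $x\le-d$. The datum differs by a Schwartz function from a smooth step $S$, equal to $u_->0$ near $-\infty$ and to $0$ near $+\infty$. The shock wave of [1] is such a datum.

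We count transmitted solitons as follows. Let $-k_1(t)^2<-k_2(t)^2<\dots$ be the finitely many negative eigenvalues of $-\partial_x^2-u(x,t)\mathbf 1_{x>0}$ on the line. By [11], [15],

$$\frac{16}3\sum_j k_j(t)^3\le\int_0^\infty u(x,t)^2\,dx.\tag{2}$$

We call the emission *endless* if, for some $\delta>0$, the number of $k_j(t)>\delta$ tends to infinity with $t$. The transmitted energy then tends to infinity, and we put $N=\infty$.

Otherwise Proposition 1 below gives $N\in\{0,1,\dots,\infty\}$ solitons, with parameters $\kappa_1>\kappa_2>\dots>0$ and phases $x_j$, such that for every $\varepsilon>0$

$$\lim_{t\to\infty}\ \sup_{x\ge\varepsilon t}\Big|u(x,t)-\sum_{4\kappa_j^2\ge\varepsilon}Q_{\kappa_j}(x-4\kappa_j^2t-x_j)\Big|=0.\tag{3}$$

Formula (3) alone allows $N=0$ (an absolute filter) and $N=1$ (plain refraction). Our main results exclude both.

- With three layers and $\sigma=1$, we have $4\sum\kappa_j\ge\int u_0$, and every soliton gives $N\ge2$ (Theorem 1).
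- With three layers and either $\sigma$, every fast enough soliton gives $N\ge\max\{2,(\Gamma/57)^{1/15}\}$ (Theorem 2).
- With two layers and either $\sigma$, the emission is endless (Theorem 3).

We know of no earlier proof of these effects. The closest work is [3], where mass and energy are balanced for a related medium, assuming that at most two solitons come out and neglecting the reflected wave. Formal perturbation theory predicts a shelf and secondary solitons behind a weakly perturbed soliton [4]–[6]. The rigorous papers [7], [8] follow the main soliton in slowly varying inviscid media. The emergence of solitons from initial data is proved in [9], and their generation by boundary data is studied in [10]. For $\gamma=0$ the inequality $4\sum\kappa_j\ge\int u_0$ follows from a trace formula of [11] and isospectrality, which the layer destroys.

Several tools are borrowed. The weighted mass $\int\phi u$ was used by Muñoz and Ponce [12] to prove local decay, and we estimate it by the test function method of [13]. Lemma 3 is a form of double commutation [14], and the last step of Proposition 1 follows [9]. Scattering data driven by a localized force are used for the defocusing NLS equation in [21]. Our link between these tools is Lemma 1, an approximate form of Bernstein's exponential convexity that needs no information about the solution inside the layer.

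## 2. Wave behind the barrier

This section applies to both media and to both values of $\sigma$.

### 2.1. The solution and its Marchenko kernel

Equation (1) has a unique global solution with $v=u-S\in C^\infty([0,\infty);\mathcal S(\mathbb R))$, where $S=0$ for three layers. This follows from the usual energy method for KdV [16]; we check that the extra terms do no harm.

The function $v$ solves KdV with right side $\gamma v_{xx}+a_1v_x+a_0v+f$, where $a_i\in C_b^\infty$ and $f\in\mathcal S$. Since $\gamma\ge0$, integration by parts gives $\int\partial^m(\gamma v_{xx})\,\partial^mv\le C\|v\|_{H^m}^2$. This yields local solutions, which continue while $\|v\|_{H^2}$ is bounded. The KdV integrals

$$I_0=\int v^2,\qquad I_1=\int(v_x^2-2v^3),\qquad I_2=\int(v_{xx}^2-10vv_x^2+5v^4)$$

satisfy $I_m'\le C(1+\|v\|_{H^m}^2)$, where for $m\ge1$ the constant depends on $\|v\|_{H^{m-1}}$. Gronwall's lemma bounds them in turn. The weighted norms $\int\langle x\rangle^n(\partial^mv)^2$ are then bounded by induction on $n$.

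We use the classical scattering theory [17], [19]; see [18, §2] for the conventions. The right Marchenko kernel of $-\partial_x^2-u\mathbf 1_{x>0}$ is

$$\Omega(s,t)=\int e^{-ks}\,d\mu_t(k)+\frac1{2\pi}\int_{\mathbb R}R(\xi,t)e^{i\xi s}\,d\xi,\qquad |R|\le1,\tag{4}$$

where $\mu_t$ is a positive measure with atoms at the $k_j(t)$. Let $H_x[\Omega]$ be the operator with kernel $\Omega(y+z,t)$ on $L^2(x,\infty)$. For $x\ge0$ the operator $1+H_x[\Omega]$ is positive and invertible, and Dyson's formula reads

$$M(x,t):=\int_x^\infty u(y,t)\,dy=-2\partial_x\log\det(1+H_x[\Omega]).\tag{5}$$

For $s\ge0$ the kernel is smooth, decreases rapidly in $s$, and satisfies

$$\Omega_t+8\Omega_{sss}=0.\tag{6}$$

To see this, recall that the transformation kernel $K(x,\cdot)$ solves a Volterra equation involving $u$ only on $[x,\infty)$. The Marchenko equation on the diagonal,

$$K(x,x)+\Omega(2x)+\int_x^\infty K(x,z)\,\Omega(x+z)\,dz=0,$$

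is a Volterra equation for $\Omega$. Iterating both shows that $u|_{x\ge0}\mapsto\Omega|_{s\ge0}$ is a smooth map of $\mathcal S([0,\infty))$, independent of the potential on $x<0$.

Now fix $t_0$, extend $u(\cdot,t_0)|_{x\ge0}$ to a Schwartz function, and evolve the extension by KdV. Its kernel obeys (6) by [19]. At time $t_0$ this solution and $u$ have the same time derivative on $x\ge0$. The chain rule gives (6) for $\Omega$.

Let $\mathcal R$ be the algebra of real rational functions of $k$ with all poles in $(-\infty,0)$. Define $r(-\partial_s)$ for $r\in\mathcal R$ by means of

$$(a-\partial_s)^{-1}f(s)=\int_0^\infty e^{-ay}f(s+y)\,dy,$$

and put $\ell_t(r)=(r(-\partial_s)\Omega)(0,t)$. By (6) and (4),

$$\frac d{dt}\ell_t(r)=\ell_t(8k^3r),\qquad \Big|\ell_t(r)-\int r\,d\mu_t\Big|\le\frac1{2\pi}\int|r(i\xi)|\,d\xi,\tag{7}$$

the second relation for $r=O(k^{-2})$.

### 2.2. Removing solitons

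Put

$$w(k)=(1+k)^{-8},\qquad C_0=\frac1{2\pi}\int(1+8|\xi|^3)^2|w(i\xi)|\,d\xi.$$

In what follows $0<\delta\le\frac12$ and $\lambda=8\delta^3\le1$. The letter $B$ denotes a finite, possibly empty, product

$$B(k)=\prod_j\frac{k-a_j}{k+a_j},\qquad a_j>0,$$

and $\Omega_B=B(-\partial_s)^2\Omega$. This kernel also solves (6).

We have $|B|\le1$ on $[0,\infty)$ and $|B|=1$ on $i\mathbb R$. The operator $B(-\partial_s)$ commutes with $\partial_s$ and is a contraction of every space $L^2(s,\infty)$. So the Schwartz seminorms of $\Omega_B(\cdot,0)$ are bounded independently of $B$.

Set $F_B(t)=\ell_t(wB^2)$ and $G_B=F_B'-\lambda F_B$. We call $B$ *$\delta$-admissible* if $F_B=O(e^{\lambda t})$ as $t\to\infty$.

**Lemma 1.** *The function $e^{-\lambda t}(G_B-C_0/\lambda)$ is nondecreasing. The product $B$ is $\delta$-admissible if and only if $G_B\le C_0/\lambda$ for all $t\ge0$. In that case*

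$$\int(1+k)^3wB^2\,d\mu_t\le C\lambda^{-2}e^{\lambda t}\qquad(t\ge0),\tag{8}$$

*where $C$ depends only on a bound for $\|\Omega(\cdot,0)\|_{L^2(0,\infty)}$.*

*Proof.* By (7) and the positivity of $\mu_t$,

$$G_B'-\lambda G_B=\ell_t\big((8k^3-\lambda)^2wB^2\big)\ge-C_0.$$

This is the first claim. If $G_B(t_0)>C_0/\lambda$, then $(e^{-\lambda t}F_B)'=e^{-\lambda t}G_B$ stays above a positive constant for $t\ge t_0$, so $B$ is not admissible.

If $G_B\le C_0/\lambda$ for all $t$, then

$$-C_0\le F_B\le e^{\lambda t}\big(|F_B(0)|+C_0\lambda^{-2}\big).$$

Finally, (7) gives $\int(1+8k^3)wB^2d\mu_t\le(1+\lambda)F_B+G_B+C_0$, which proves (8). ∎

**Lemma 2.** *Let $Z$ be a smooth, rapidly decreasing solution of (6) on $s\ge0$, $0\le t\le T$, and let $W=w(-\partial_s)Z$. Suppose $|\partial_s^iW(0,t)|\le Ae^{\lambda t}$ for $i=0,1,2$. Then for all $j,m$ and $s\ge\max(2,32\delta^2T)$,*

$$|\partial_s^jZ(s,T)|\le C(1+AT)\,s^{2j+21}e^{-\delta s/4}+Cs^{-m}.$$

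*The constant depends only on $j$, $m$ and bounds for the Schwartz seminorms of $Z(\cdot,0)$.*

*Proof.* The fundamental solution of (6) is $\mathcal K_t(s)=(24t)^{-1/3}\operatorname{Ai}(z)$, where $z=s(24t)^{-1/3}$. For $s\ge1$ the standard Airy bounds give

$$|\partial_s^j\mathcal K_t(s)|\le C(1+z)^{2j+1}e^{-\frac23z^{3/2}}\le Cs^{2j+1}e^{\lambda t-\delta s}.$$

For $z\le s$ the last step uses $\frac23z^{3/2}=\max_{a>0}(as-8a^3t)$. For $z>s$ the middle expression is at most $Ce^{-s}$.

Extend $W$ by zero to $s<0$. Duhamel's formula gives

$$W(s,T)=\big(\mathcal K_T*W(\cdot,0)\big)(s)+8\sum_{i=0}^2\int_0^T\partial_s^iW(0,t)\,\partial_s^{2-i}\mathcal K_{T-t}(s)\,dt.$$

The $j$-th derivative of the sum is at most $CATs^{2j+5}e^{\lambda T-\delta s}$.

Split $W(\cdot,0)$ by a smooth cutoff into parts supported in $[0,s/2]$ and in $[s/4,\infty)$. The first contributes at most $Cs^{2j+1}e^{\lambda T-\delta s/2}$. The second has $H^{j+1}$ norm $O(s^{-m})$, and the flow preserves this norm. It remains to use $\lambda T\le\delta s/4$ and $Z=(1-\partial_s)^8W$. ∎

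**Lemma 3.** *If $x\ge0$ and $\int_{2x}^\infty|\Omega_B(s,t)|\,ds\le\frac12$, then*

$$M(x,t)\le4\sum_ja_j+4\sup_{s\ge2x}|\Omega_B(s,t)|.$$

*Proof.* Define $M_B$ by the right side of (5) with $\Omega_B$ in place of $\Omega$. Suppose first that $B$ has one zero $a$. The map

$$Vf(y)=f(y)-2a\int_x^ye^{-a(y-z)}f(z)\,dz$$

multiplies Laplace transforms by $B$. It is therefore an isometry of $L^2(x,\infty)$ onto the orthogonal complement of $e_a(y)=e^{-ay}$. Also $H_x[\Omega_B]=V^*H_x[\Omega]V$. Hence $1+H_x[\Omega_B]$ is positive, and Cramer's rule gives

$$\frac{\det(1+H_x[\Omega_B])}{\det(1+H_x[\Omega])}=2ae^{2ax}J(x),\qquad J(x)=\big\langle e_a,(1+H_x[\Omega])^{-1}e_a\big\rangle.$$

Now $J(x)$ is the supremum of $2\langle f,e_a\rangle-\langle f,(1+H_0[\Omega])f\rangle$ over real $f$ supported in $[x,\infty)$. So $J$ is nonincreasing, and

$$M=M_B+4a+2J'/J\le M_B+4a.$$

Repeating this for each factor gives $M\le M_B+4\sum a_j$.

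Finally, $M_B=-2K_B(x,x)$, where $K_B$ solves the Marchenko equation with kernel $\Omega_B$. The Neumann series gives $|K_B(x,x)|\le2\sup_{s\ge2x}|\Omega_B|$. ∎

### 2.3. Outgoing solitons and their mass

**Proposition 1.** *Suppose the emission is not endless. Then (3) holds with a finite or infinite sequence $\kappa_1>\kappa_2>\dots$ having finitely many terms above any positive number, and*

$$\frac{16}3\sum\kappa_j^3\le\liminf_{t\to\infty}\int_0^\infty u^2\,dx.$$

*For every $\delta$, the product $B_\delta$ whose zeros are the $\kappa_j>\delta$ is $\delta$-admissible.*

*Proof. Step 1: an admissible product.* Fix $\delta<\frac12$. Choose $t_m\to\infty$ so that the number of $k_j(t_m)>\delta$ is constant and each of them converges in $[\delta,\infty]$. Let $B_m$ have these $k_j(t_m)$ as zeros.

The function $(8k^3-\lambda)B_m^2$ is nonpositive on the support of $\mu_{t_m}$, so $G_{B_m}(t_m)\le C_0$ by (7). Lemma 1 gives $G_{B_m}\le C_0/\lambda$ on all of $[0,t_m]$.

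Let $B$ have the finite limits as zeros. Then $B_m^2\to B^2$ pointwise and boundedly on $[0,\infty)\cup i\mathbb R$. By (4) and dominated convergence, $G_B\le C_0/\lambda$ for all $t$. So $B$ is $\delta$-admissible. Admissibility persists when $\delta$ increases, so after a small increase we may assume $B(\delta)\ne0$.

*Step 2: an expansion.* Let $n=\deg B$. The *jet* of a function at a zero of $B$ of multiplicity $\nu$ means its derivatives of order less than $2\nu$. Consider $r\in\mathcal R$ with $r=O(k^{-5})$. If all its jets vanish, then $|r|\le C(1+k)^3wB^2$ on $[0,\infty)$, so $\ell_t(r)=O(e^{\lambda t})$ by (7) and (8).

By Hermite interpolation, each collection of jets belongs to exactly one element of

$$\mathcal V=\operatorname{span}\{w\,(1+k)^{-i}:0\le i<2n\}.$$

By (7), the restriction $\ell_t|_{\mathcal V}$ therefore solves a linear system with constant coefficients and forcing $O(e^{\lambda t})$. Its matrix is the transpose of multiplication by $8k^3$ on jets, whose eigenvalues $8a_j^3$ differ from $\lambda$. Variation of constants gives, for every $r\in\mathcal R$ with $r=O(k^{-5})$,

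$$\ell_t(r)=\sum_aD_a\big(e^{8k^3t}r\big)+O(e^{\lambda t}).\tag{9}$$

Here $a$ runs over the distinct zeros of $B$ above $\delta$, and $D_a$ is a fixed linear functional of the jet at $a$. By linearity the error is uniform on bounded subsets of any finite-dimensional space of such $r$.

Fix $a$ and a real polynomial $q$. Let $p_t$ be the polynomial in $(1+k)^{-1}$ of degree less than $2n$ that has the jet of $(1+k)^4q(k)e^{4(a^3-k^3)t}$ at $a$ and zero jets at the other zeros. Its coefficients grow polynomially in $t$. Applying (7) and (9) to $r=wp_t^2\ge0$, we get

$$e^{8a^3t}D_a(q^2)\ge-C(1+t)^Ce^{\lambda t}.$$

Hence $D_a(q^2)\ge0$ for every $q$. If $D_a$ had order $i\ge1$, this would fail for $q=1+\theta(k-a)^i$ with a suitable real $\theta$. So $D_a$ is a nonnegative multiple of evaluation at $a$. Dropping the zero terms, we obtain

$$\ell_t(r)=\sum_{\kappa_j>\delta}c_j\,r(\kappa_j)\,e^{8\kappa_j^3t}+O(e^{\lambda t}),\qquad c_j>0.\tag{10}$$

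The case $r=w$ shows that the pairs $(\kappa_j,c_j)$ do not depend on our choices. Letting $\delta\to0$ defines the whole sequence, and (10) then holds for every $\delta$. The case $r=wB_\delta^2$ shows that $B_\delta$ is admissible.

If the lower limit of the energy is finite, choose the $t_m$ to realize it, which (2) permits. The $\kappa_j>\delta$ are limits of distinct $k_j(t_m)$, so (2) gives the energy inequality.

*Step 3: the profile.* Fix $\delta$ with $16\delta^2\le\varepsilon$. Put

$$\Omega^{\rm sol}=\sum_{\kappa_j>\delta}c_je^{8\kappa_j^3t-\kappa_js},\qquad Z=\Omega-\Omega^{\rm sol}.$$

By (10) and Lemma 2, every $s$-derivative of $Z$ is $O(s^{-m})$ for all $m$, uniformly for $s\ge2\varepsilon t$ and large $t$. Translate all operators to $L^2(0,\infty)$. Then $H_x[Z]$ and its first two $x$-derivatives tend to zero in trace norm, uniformly for $x\ge\varepsilon t$.

The operator $H_x[\Omega^{\rm sol}]$ is analytic in $x$ and has nonnegative real part for $|\operatorname{Im}x|\le\pi/(4\kappa_1)$. By Cauchy's estimates, $(1+H_x[\Omega^{\rm sol}])^{-1}$ and its $x$-derivatives are bounded uniformly in real $x$ and $t$. Let $u^{\rm sol}$ be the multi-soliton with kernel $\Omega^{\rm sol}$. By (5),

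$$u-u^{\rm sol}=2\partial_x^2\log\det\big(1+(1+H_x[\Omega^{\rm sol}])^{-1}H_x[Z]\big)\to0$$

uniformly for $x\ge\varepsilon t$. As $t\to\infty$, a multi-soliton separates uniformly into single solitons, and the phase $x_j$ depends only on $c_j,\kappa_1,\dots,\kappa_j$ [20]. This proves (3). ∎

The next statement bounds the mass in a region much larger than that of (3).

**Proposition 2.** *If the emission is not endless, then*

*(a) $\displaystyle\limsup_{T\to\infty}\ \sup_{x\ge\varepsilon T}M(x,T)<\infty$ for every $\varepsilon>0$;*

*(b) $\displaystyle\limsup_{T\to\infty}\ \sup_{x\ge T^{2/5}}M(x,T)\le4\sum_j\kappa_j$.*

*Proof.* By (7) and (8), Lemma 2 applies to $Z=\Omega_{B_\delta}$ with $A=C\lambda^{-2}$, and its constants do not depend on $\delta$.

For (a), fix $\delta$ with $16\delta^2\le\varepsilon$.

For (b), take $\delta=\frac12T^{-1/3}$, so that $A=CT^2$ and $32\delta^2T=8T^{1/3}$. For $s\ge T^{2/5}$ we then have $T\le s^{5/2}$ and $\delta s\ge\frac12s^{1/6}$.

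In both cases, for large $T$ and $x$ in the stated range, $|\Omega_{B_\delta}(s,T)|\le Cs^{-2}$ for $s\ge2x$, with $C$ independent of $T$. Lemma 3 gives $M(x,T)\le4\sum_{\kappa_j>\delta}\kappa_j+o(1)$. ∎

### 2.4. Transport of mass

Let $\phi(x,t)$ be a bounded weight that is nondecreasing in $x$ and vanishes near $-\infty$. Equation (1) gives

$$\frac d{dt}\int\phi u=\int(\phi_t+\mathcal A\phi)\,u+3\int\phi_xu^2,\tag{11}$$

where

$$\mathcal A\phi=(\phi_x+\gamma\phi)_{xx}\quad(\sigma=0),\qquad \mathcal A\phi=(\phi_{xx}+\gamma\phi_x)_x\quad(\sigma=1).$$

Completing the square, we bound the right side of (11) below by $-\mathcal C(t)$, where the *cost*

$$\mathcal C(t)=\frac1{12}\int\frac{(\phi_t+\mathcal A\phi)^2}{\phi_x}\,dx\qquad(0/0:=0)$$

does not depend on the solution. If $\phi(x,T)=0$ for $x\le y$, it follows that

$$\int\phi(x,0)u_0\,dx-\int_0^T\mathcal C\,dt\le\int\phi_xM\,dx\Big|_{t=T}\le\phi(+\infty,T)\sup_{x\ge y}M(x,T).\tag{12}$$

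Our weights are built from the $C^5$ function $\Phi$ equal to $(1-e^{-z})^6$ for $z>0$ and to $0$ for $z\le0$. It satisfies $1-\Phi(z)\le6e^{-z}$ for all $z$, and for $z>0$

$$\frac{(\Phi^{(i)})^2}{\Phi'}\le Ce^{-z}\quad(i=1,2,3),\qquad\frac{\Phi^2}{\Phi'}\le Ce^{z}.\tag{13}$$

## 3. Three layers case

Here a viscous layer separates two inviscid half-lines. The energy $E(t)=\int_{\mathbb R}u^2$ obeys

$$E'=-2\int\gamma u_x^2+(1-\sigma)\int\gamma''u^2.\tag{14}$$

### 3.1. Barrier in conservation form

**Theorem 1.** *Let $\sigma=1$. For every barrier and every Schwartz datum the emission is not endless, and*

$$4\sum_j\kappa_j\ge\int_{\mathbb R}u_0\,dx.$$

*In particular, a datum of positive mass always sends a soliton through the barrier. If $u_0=Q_\kappa(x-x_0)$, with any $\kappa>0$ and any $x_0$, then*

$$\sum_j\kappa_j\ge\kappa,\qquad\sum_j\kappa_j^3<\kappa^3,\qquad N\ge\max\{2,\kappa/\kappa_1\}.$$

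*Proof.* By (14) the energy does not increase, so (2) excludes endless emission.

Let $\zeta$ solve $\zeta''+\gamma\zeta'=0$ with $\zeta(x)=x$ for $x\ge0$. Then $1\le\zeta'\le e^\Gamma$. For $t_0\ge1$ put

$$\phi=\Phi(z),\qquad z=\frac{\zeta(x)-y(t)}{X(t)},\qquad X=(t+t_0)^{2/5},\qquad y=(t+t_0)^{9/20}-2t_0^{9/20}.$$

The choice of $\zeta$ gives $\phi_{xx}+\gamma\phi_x=\zeta'^2\Phi''/X^2$. Therefore

$$\phi_x=\frac{\zeta'\Phi'}X,\qquad\phi_t+\mathcal A\phi=-\frac{(\dot y+z\dot X)\Phi'}X-\frac{2\gamma\zeta'^2\Phi''}{X^2}+\frac{\zeta'^3\Phi'''}{X^3}.$$

By (13) and the compactness of the support of $\gamma$,

$$\mathcal C(t)\le C(\dot y^2+\dot X^2+X^{-3})\le C(t+t_0)^{-11/10},$$

with $C$ depending only on $\gamma$.

For large $T$ the weight vanishes on $x\le T^{2/5}$. So (12) and Proposition 2(b) give

$$4\sum\kappa_j\ge\int\Phi\big(t_0^{-2/5}\zeta(x)+t_0^{1/20}\big)\,u_0\,dx-Ct_0^{-1/10}.$$

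Letting $t_0\to\infty$ proves the mass inequality.

For a soliton, $E'(0)<0$, since $Q_\kappa'$ vanishes at only one point. Proposition 1 then gives $\sum\kappa_j^3<\kappa^3$. Hence $\kappa_1<\kappa\le\sum\kappa_j\le N\kappa_1$. ∎

### 3.2. Fast soliton at a barrier of either form

For $\sigma=0$ the mass is not conserved and the energy need not decrease. The conclusions of Theorem 1 survive for fast solitons in the following form.

**Theorem 2.** *Let $\sigma\in\{0,1\}$. Fix a barrier and a point $x_0<-d$, and let $u_0=Q_\kappa(x-x_0)$ with $\kappa\ge1$. There are constants $C$ and $\kappa_*$, depending only on $\gamma$ and $x_0$, with the following properties.*

*(a) Either the emission is endless, or $\sum_j\kappa_j\ge\kappa-C\sqrt\kappa$.*

*(b) If $\kappa\ge\kappa_*$, then $57\,N^{12}(N^3-1)\ge\Gamma$. In particular $N\ge2$ and $N\ge(\Gamma/57)^{1/15}$.*

*Proof of (a).* Put $y_0=x_0-\frac12\log\kappa$. Since $1-\Phi(z)\le6e^{-z}$,

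$$\int\Phi(x-y_0)\,u_0\,dx\ge4\kappa-C\sqrt\kappa.$$

Take $\phi=\Phi(x-y(t))$, where $y$ moves at constant speed from $y_0$ to a point $X\ge0$ during a time $T\le1$. The only term of $\mathcal A\phi$ with undifferentiated $\Phi$ is $(1-\sigma)\gamma''\Phi$. So (13) gives $\mathcal C\le C(\dot y^2+e^{-y_0})$, and

$$\int\Phi(x-X)\,u(x,T)\,dx\ge4\kappa-C\sqrt\kappa-\frac{C(X-y_0)^2}{T}.\tag{15}$$

Use this with $X=T=1$, and continue for $t\ge1$ with the weight $\Phi\big((x-t^{9/20})/t^{2/5}\big)$. This weight vanishes on the barrier, and its cost is at most $Ct^{-11/10}$. Proposition 2(b) now gives (a).

*Proof of (b).* Only finitely many integers $N\ge0$ violate the inequality. So it suffices to assume that $N=n<\infty$ along a sequence $\kappa\to\infty$, and to prove the inequality for $n$. By (a), $n\ge1$.

Since $x_0<0$, the kernels $\Omega(s,0)=2\kappa e^{2\kappa x_0-\kappa s}$ are bounded in $\mathcal S([0,\infty))$. Hence the constants in Lemmas 1 and 2 do not depend on $\kappa$.

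*Step 1: a mass bound at finite times.* Put $k_1(\tau)=0$ if there are no eigenvalues at time $\tau$. We claim that for each $\eta\in(0,1)$ there is $X\ge0$, independent of $\kappa$, such that

$$M(x,\tau)\le1+4(1+\eta)\,n\,k_1(\tau)\qquad(x\ge X,\ 0<\tau\le1).\tag{16}$$

By (10), the product $B$ with zeros $\kappa_1,\dots,\kappa_n$ is $\frac12$-admissible. Let $B_*$ keep only the factors with $\kappa_j\le(1+\eta)k_1(\tau)$. Each omitted factor has modulus at least $\eta/3$ on the support of $\mu_\tau$. So (8) gives

$$\int(1+k)^3wB_*^2\,d\mu_\tau\le C(3/\eta)^{2n}.$$

For $i=0,1,2$, both $\ell_t(k^iwB_*^2)$ and its time derivative are bounded below by an absolute constant, by (7). The upper bound at $t=\tau$ therefore bounds these three functions on all of $[0,\tau]$, independently of $\kappa$. Lemma 2 with $Z=\Omega_{B_*}$ and $\delta=\frac12$, followed by Lemma 3, gives (16).

*Step 2: transmitted and dissipated energy.* Set

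$$T=\kappa^{-3/4},\qquad D=\int_0^T\!\!\int\gamma u_x^2,\qquad P=\int_0^T\!\!\int\gamma u^2,\qquad\bar E=\max_{[0,2T]}E.$$

By (14), both $\bar E$ and $E(T)+2D$ are at most $(\frac{16}3+o(1))\kappa^3$. In particular $k_1(2T)\le(1+o(1))\kappa$, by (2).

The error terms in (15) are $o(\kappa)$. Comparing (15) with (16), and using that $\eta$ is arbitrary, we get $k_1(T)\ge(1-o(1))\kappa/n$. By (2),

$$\int_0^\infty u(x,T)^2dx\ge\Big(\frac{16}{3n^3}-o(1)\Big)\kappa^3,\qquad\text{hence}\qquad D\le\Big(\frac83(1-n^{-3})+o(1)\Big)\kappa^3.\tag{17}$$

*Step 3: the mass flux.* Put $\psi(x)=\Gamma^{-1}\int_{-\infty}^x\gamma$. Apply (11) to $\phi=\psi(x)\Phi(x-y(t))$, where $y=y_0$ on $[0,T]$ and $y$ then moves at constant speed to $y(2T)=X$.

The norm $\|\mathcal A\phi\|_{L^2}$ is bounded, so this term contributes $O(T\kappa^{3/2})=o(\kappa)$. Next,

$$\phi_tu+3\psi\Phi'u^2\ge-\tfrac1{12}\dot y^2\psi\Phi',$$

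and the right side integrates to $o(\kappa)$. The remaining term $3\psi'\Phi u^2$ is nonnegative. Its integral over $[0,T]$ is $(3/\Gamma-o(1))P$, because $\Phi(x-y_0)\to1$ on the barrier.

Initially $\int\phi u_0\ge0$. At time $2T$ we have $\phi=\Phi(x-X)$, so (16) applies. We conclude that

$$P\le\big(\tfrac43n\Gamma+o(1)\big)\kappa.\tag{18}$$

*Step 4: the energy flux.* Equation (1) gives

$$\frac d{dt}\int\psi u^2=4\int\psi'u^3-\int(3\psi'+2\gamma\psi)u_x^2+\int u^2\mathcal A\psi.$$

Since $x_0<-d$, we have $\int\psi u_0^2=o(1)$. Therefore

$$\int_0^\infty u(x,T)^2dx\le\frac4\Gamma\int_0^T\!\!\int\gamma|u|^3+o(\kappa^3).\tag{19}$$

A nonnegative function with bounded second derivative satisfies $|\gamma'|\le C\sqrt\gamma$. Thus

$$\|\sqrt\gamma\,u\|_\infty^2\le\frac12\int|(\gamma u^2)_x|\le\|\sqrt\gamma\,u\|_2\big(\|\sqrt\gamma\,u_x\|_2+C\|u\|_2\big).$$

Also $\int\gamma|u|^3\le\|\sqrt\gamma\,u\|_\infty\|\sqrt\gamma\,u\|_2\|u\|_2$. Hölder's inequality in time gives

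$$\int_0^T\!\!\int\gamma|u|^3\le\bar E^{1/2}P^{3/4}\big(D^{1/4}+C(T\bar E)^{1/4}\big).$$

Insert this into (19), use (17) and (18), divide by $\kappa^3$ and let $\kappa\to\infty$:

$$\frac{16}{3n^3}\le\frac4\Gamma\Big(\frac{16}3\Big)^{1/2}\Big(\frac43n\Gamma\Big)^{3/4}\Big(\frac83(1-n^{-3})\Big)^{1/4}.$$

Taking fourth powers gives $\Gamma\le\frac{512}9n^{12}(n^3-1)$, and $\frac{512}9<57$. ∎

## 4. Shock wave in 2-layer medium

Now the wave leaves a viscous half-line for an inviscid one. The computations of [1] show oscillations starting at the interface. We prove that their soliton content grows without bound.

**Theorem 3.** *In the two-layer medium the emission is endless, for $\sigma\in\{0,1\}$ and every datum with $u_->0$. In particular $\int_0^\infty u^2\,dx\to\infty$.*

*Proof.* Let $0<\varepsilon<1$. Constants written $C$ do not depend on $\varepsilon$. We first construct a nondecreasing function $\psi$, equal to $1$ for $x\le-d$ and constant for $x\ge1/\varepsilon$, such that

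$$\int\frac{(\mathcal A\psi)^2}{\psi'}\le C\varepsilon^3,\qquad\psi(+\infty)\le\frac C\varepsilon.\tag{20}$$

For $\sigma=1$ take $\psi\equiv1$.

For $\sigma=0$ solve $\psi'+\gamma\psi=g$ on $x\le0$, with $\psi=1$ for $x\le-d$. Then $\psi>0$ and $\mathcal A\psi=0$ there. Moreover $\psi''+\gamma\psi'=-\gamma'\psi\ge0$, so $\psi'\ge0$. For $x\ge0$ put $\psi'=g\,\omega(\varepsilon x)^6$, where $\omega\ge0$ is a smooth cutoff supported in $[-1,1]$ and equal to $1$ near $0$. The two pieces join smoothly, and (20) holds.

For large $L$ take

$$\phi=\psi(x)\,\Phi\big(\varepsilon(x-y(t))\big),\qquad y(0)=-L.$$

Then $\int\phi(x,0)u_0\,dx\ge u_-L-C_\varepsilon$.

First let $\dot y=\varepsilon$, until $y=1/\varepsilon$. We have

$$\phi_x=\psi'\Phi+\varepsilon\psi\Phi',\qquad\phi_t+\mathcal A\phi=\Phi\,\mathcal A\psi+h,$$

where $h$ is a combination of $\Phi',\Phi'',\Phi'''$ with bounded coefficients. For $x\le-d$,

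$$h=-\varepsilon^2\Phi'+g\varepsilon^2\Phi''+\varepsilon^3\Phi'''.$$

By (13) and (20),

$$\mathcal C\le\int\frac{(\mathcal A\psi)^2}{\psi'}+\int\frac{h^2}{\varepsilon\Phi'}\le C\varepsilon^2+C_\varepsilon e^{\varepsilon y}.$$

The total cost of this stage is at most $C\varepsilon L+C_\varepsilon$.

Next let $\dot y=\varepsilon^2$ for a further time $L/\varepsilon$. On the support of $\phi$ the function $\psi$ is now constant and $\gamma=0$. So $\mathcal C\le C\psi(+\infty)\varepsilon^4\le C\varepsilon^3$. At the final time $T=2L/\varepsilon+\varepsilon^{-2}$ we have $y(T)\ge\varepsilon^2T/2$. By (12),

$$\psi(+\infty)\sup_{x\ge\varepsilon^2T/2}M(x,T)\ge(u_--C\varepsilon)L-C_\varepsilon.$$

Fix $\varepsilon$ with $C\varepsilon<u_-$ and let $L\to\infty$. The conclusion of Proposition 2(a) fails, so the emission is endless. ∎

## 5. Conclusion and open questions

Splitting does not require a soliton-shaped barrier. In conservation form every layer removes energy, but the outgoing solitons must still carry the whole mass, and a single soliton cannot meet both conditions. If the leading amplitude drops by the refraction coefficient $\rho=\kappa^2/\kappa_1^2$, at least $\sqrt\rho$ solitons come out. For the equation of [1], every barrier splits fast solitons, and a strong enough barrier yields more than any prescribed number.

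Some questions remain open. For $\sigma=0$ we have not treated slow solitons, nor excluded endless emission by a finite barrier. We assume that $\gamma$ is smooth and vanishes on a half-line. This covers smoothed $\Pi$-type barriers and truncated $\operatorname{sech}^2$ barriers, but not those two profiles exactly. Negative viscosity, also simulated in [1], is not considered.
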